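\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title{Priority queues in tandem and Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We solve the network of $L$ exponential servers in series that is fed by $n$
independent Poisson streams under preemptive priority.
By treating the stations as the letters of a crystal of Young tableaux,
we express the steady state as a finite sum of matrix products, and the
end-to-end sojourn time density of every class as a positive series of Schur
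polynomials. The series yields the exact tail asymptotics for arbitrary
service rates.

\section{Introduction}\label{sec:intro}

This paper deals with the simplest open queueing network with priorities.
It consists of $L$ single-server stations in series.
Customers of $n$ classes arrive at the first station in independent Poisson
streams. Station $j$ works at an exponential rate $\mu_j$, always on the
customer of highest priority that it holds.
This is a basic model of a communication path or a production line with
several grades of traffic. As a particle system, it is the $n$-species
totally asymmetric zero range process on an open chain with an arbitrary
injection rate for each species.

The two fundamental questions about the network are its steady state and
the law of the time that a customer spends in it.
For $n=1$ both answers have a product form \cite{J,R}.
For $L=1$ they belong to the classical theory of priority queues \cite{WC,Mi},
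and the tails were analyzed by Abate and Whitt \cite{AW}.
When $L,n\ge 2$, mean values still follow by merging classes, but distributions
do not. The classes no longer reach the second station as independent Poisson
streams. Customers also overtake one another, which is the well known obstacle
in the theory of sojourn times \cite{BD}.
Priority networks have therefore been studied through closed systems with two
stations \cite{Mo}, approximations \cite{Ka} and heavy traffic limits \cite{P}.
Exact steady states for general $L$ are available on a ring \cite{KMO2,AMM},
and for the special non-Markovian input that is a fixed point of the server
\cite{FM,MP,ABGM}.
For Poisson input, neither distribution appears to have been known,
even for $L=n=2$.

Our first result is a matrix product formula for the whole steady state
(Theorem \ref{th:mp}). Each factor is an explicit sum over Young tableaux whose
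letters are the stations, and only finitely many factors occur.
For the joint law of the $n$ class populations the sums over tableaux reduce
to Schur polynomials (Theorem \ref{th:pop}).

Our second result is the closed formula (\ref{main}) for the sojourn time
density of every class. It is a series with nonnegative terms over the
partitions with $L+1$ parts whose last two parts are equal.
It can also be written as a one-fold series of determinants.

Our third result is the exact asymptotics of this density, constant included
(Theorem \ref{th:tail}). The three regimes known for one station persist.
In the light traffic regime, $b$ equally slow stations produce the prefactor
$t^{b-5/2}$, whereas independent stations would produce only $t^{-3/2}$.

Several of our tools are taken from earlier work.
The relation between single-class tandem queues and column insertion is due to
O'Connell \cite{O}, and determinant formulas for their transient behavior are
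due to Dieker and Warren \cite{DW}.
The technique of reading sites as the letters of a crystal, and of building a
multispecies steady state from triangular products of operators, is due to
Kuniba, Maruyama and Okado \cite{KMO1,KMO2} in the periodic case.
The dual dynamics of Section \ref{ss:dual} is an instance of Siegmund
duality \cite{Si}. Proposition \ref{pr:red} is a queueing version of the
relation between second class particles and density profiles \cite{FK,BN}.

Section \ref{sec:bg} collects the facts on tableaux that we use.
Section \ref{sec:model} defines the network and its dual dynamics.
The steady state is obtained in Section \ref{sec:mp}, the sojourn time in
Section \ref{sec:soj} and its tail in Section \ref{sec:tail}.
Section \ref{sec:dis} gives a summary and lists some remaining problems.

\section{Background facts from crystals of tableaux}\label{sec:bg}

\subsection{Plactic product}
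Fix $k\ge 0$. We write partitions as $\lambda=(\lambda_0,\ldots,\lambda_k)$
and number the rows from $0$. The symbol $(M^j)$ stands for $j$ parts equal to
$M$ followed by zeros, ${\bf e}_i$ is the $i$th unit vector, and $|\cdot|$ is
the sum of the components.
Let $B_k(\lambda)$ be the set of semistandard tableaux of shape $\lambda$ with
letters in $\{0,\ldots,k\}$. It is the crystal of the irreducible
$U_q(gl_{k+1})$ module with highest weight $\lambda$.
For $a=(a_0,\ldots,a_k)$, let $a^T$ be the product of $a_i$ over the letters
$i$ of $T$. The Schur polynomial is $s_\lambda(a)=\sum_{T\in B_k(\lambda)}a^T$.

Tableaux form the plactic monoid, in which $i\cdot T$ is the column insertion
of the letter $i$ into $T$. A tableau is the product of its rows, taken from
bottom to top and each read from left to right. It is also the product of its
columns, taken from left to right and each read from bottom to top.
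Let $f^{\lambda/\nu}$ be the number of standard tableaux of shape
$\lambda/\nu$, which is $0$ unless $\nu\subseteq\lambda$.
We need two cases of the Littlewood-Richardson rule \cite[Chap.~2, 5]{F}.

\begin{enumerate}
\item[(P1)] Each tableau in $B_k(\lambda)$ has exactly $f^{\lambda/\nu}$
factorizations $i_m\cdots i_1\cdot T$ into letters $i_1,\ldots,i_m$ and
$T\in B_k(\nu)$, where $m=|\lambda|-|\nu|$.
\item[(P2)] The product $(V,T)\mapsto V\cdot T$ is a bijection from
$B_k((M^k))\times B_k(\lambda)$ to $\bigsqcup_\nu B_k(\nu+(M^{k+1}))$.
The union is over $\nu\in\Z^{k+1}$ such that
$\lambda_0\ge\nu_0\ge\cdots\ge\lambda_k\ge\nu_k$ and $|\lambda|-|\nu|=M$.
\end{enumerate}

Put $p_m=t^m/m!$ for $m\ge0$ and $p_m=0$ for $m<0$.
Aitken's formula \cite[Cor.~7.16.3]{St} reads
\begin{equation}\label{ait}
f^{\lambda/\nu}\,p_{|\lambda|-|\nu|}
=\det\bigl(p_{\lambda_i-\nu_j-i+j}\bigr)_{0\le i,j\le k}.
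\end{equation}

\subsection{Tableaux as queues}
On weakly decreasing integer vectors $x=(x_0,\ldots,x_k)$, define maps
$\sigma_0,\ldots,\sigma_k$ by
\begin{equation}\label{sig}
\sigma_i:\quad x_i\mapsto\min(x_i+1,\,x_{i-1})\qquad(x_{-1}=\infty),
\end{equation}
with the other components unchanged.
They preserve the componentwise order and commute with adding a constant to
all components. If $x_{j-1}-x_j$ is viewed as the length of queue $j$, then
$\sigma_0$ is an arrival, $\sigma_j$ is a potential service at station $j$,
and $x_k$ counts the departures from the last station.

Let $x_i(T)$ be the number of letters $i$ in row $i$ of $T$.
Note that $x_k(T)=\lambda_k$ for all $T\in B_k(\lambda)$.
By \cite[Th.~3.1]{O} one has
\begin{equation}\label{oc}
x(i\cdot T)=\sigma_i\,x(T).
\end{equation}
Every partition is of the form $x(T)$.
Hence $\sigma_{i_m}\cdots\sigma_{i_1}$ depends only on the tableau
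$i_m\cdots i_1$.

Each column of a tableau $V\in B_k((M^k))$ omits exactly one letter.
Let $g_i$ be the number of columns that omit $i$.
This identifies $B_k((M^k))$ with $\{g\in\Z_{\ge0}^{k+1}\mid |g|=M\}$, and
\begin{equation}\label{rect}
a^V=\prod_{i=0}^k a_i^{M-g_i},\qquad x_i(V)=g_{i+1}+\cdots+g_k .
\end{equation}

\begin{lemma}\label{le:V}
For such a $V$ and any tableau $T$,
\[
x_k(V\cdot T)=M+\min_{0\le i\le k}\bigl(x_i(T)-g_i-\cdots-g_k\bigr).
\]
\end{lemma}

\begin{proof}
Let the column omitting $j$ act on $x$, and subtract $1$ from every component.
By (\ref{sig}), this keeps $x_i$ for $i<j$ and replaces $x_i$ by
$\min(x_i,x_j-1)$ for $i\ge j$.
The columns of $V$ act from right to left, hence in weakly increasing order of
$j$. Composing these maps gives the formula.
\end{proof}

\section{Priority queues in tandem and the dual dynamics}\label{sec:model}

\subsection{The network}
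Customers of class $c\in\{1,\ldots,n\}$ arrive at station $1$ at rate $r_c>0$.
They visit the stations $1,\ldots,L$ in this order and then leave.
Station $j$ carries a Poisson clock of rate $\mu_j$.
When it rings, the customer of the smallest class present moves on, if there
is one. Within a class, the customer who entered the network first is chosen.
All clocks and arrival streams are independent.
This is the preemptive resume discipline with exponential services and
first-come first-served order within each class. We set
\[
\gamma_c=r_1+\cdots+r_c,\qquad \gamma_0=0,\qquad \gamma=\gamma_n,\qquad
R=\gamma+\mu_1+\cdots+\mu_L,
\]
and assume $\gamma<\min_j\mu_j$ throughout.

Any set of customers that have priority over all the others behaves as a
single-class tandem. In particular, the stationary queue lengths
$q=(q_1,\ldots,q_L)$ of the merged classes $1,\ldots,c$ have the law
$\pi_{\gamma_c}$ \cite{J}, where
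\begin{equation}\label{jac}
\pi_\beta(q)=\prod_{j=1}^L\Bigl(1-\frac{\beta}{\mu_j}\Bigr)
\Bigl(\frac{\beta}{\mu_j}\Bigr)^{q_j}.
\end{equation}
The case $c=n$ shows that the empty state is positive recurrent,
so the network has a unique steady state.

For $0\le i<L$, let $Y^c_i$ be the number of customers of classes
$1,\ldots,c$ at the stations $1,\ldots,L-i$.
The array $Y$ determines the number of customers of each class at each station.
It belongs to the set $\mathcal P$ of nonnegative integer arrays $x=(x^c_i)$
that are weakly increasing in $c$ and weakly decreasing in $i$.
We shall compute the stationary distribution function
\[
F(x)=\PP\bigl(Y^c_i\le x^c_i\ \text{for all } c,i\bigr)\qquad(x\in\mathcal P).
\]
A general nonnegative array $x$ defines the same event as the element of
$\mathcal P$ with entries $\min_{c'\ge c,\,i'\le i}x^{c'}_{i'}$.
Thus the probability of any single configuration is a finite alternating sum
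of values of $F$.

\subsection{Dual dynamics}\label{ss:dual}
Let $|x\rangle$ $(x\in\mathcal P)$ be the standard basis of
$\ell^1(\mathcal P)$, and regard $F$ as a bounded functional $\langle F|$.
For $0\le i<L$, let $S_i$ be the operator that applies $\sigma_i$ to every row
$x^c=(x^c_0,\ldots,x^c_{L-1})$.
For $1\le c\le n$, set $A_c|x\rangle=0$ if $x^c_{L-1}=0$, and otherwise
\begin{equation}\label{A}
A_c|x\rangle=|\tilde x\rangle,\qquad
\tilde x^{c'}_i=\begin{cases}x^{c'}_i-1&(c'\ge c),\\
\min(x^{c'}_i,\,x^c_i-1)&(c'<c).\end{cases}
\end{equation}
Finally put $S_L=A_1$. All these operators have norm at most $1$.

\begin{proposition}\label{pr:dual}
The steady state satisfies
\begin{equation}\label{harm}
R\,\langle F|=\langle F|\Bigl(\sum_{i=0}^{L-1}\mu_{L-i}S_i
+\sum_{c=1}^n r_cA_c\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
A ring of the clock at station $L-i$ replaces $Y^c_i$ by
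$\max(Y^c_i-1,Y^c_{i+1})$ for every $c$, where $Y^c_L=0$.
The new array is $\le x$ exactly when $Y^c_i\le x^c_i+1$ for all $c$ and the
other entries of $Y$ obey their bounds.
Since $Y^c_i\le Y^c_{i-1}$ for $i\ge1$, this is equivalent to
$Y^c\le\sigma_ix^c$ for all $c$.

An arrival of class $c$ adds $1$ to $Y^{c'}_i$ for all $c'\ge c$ and all $i$.
Since $Y^{c'}\le Y^c$ for $c'<c$, the new array is $\le x$ exactly when
$Y\le\tilde x$. This is impossible if $x^c_{L-1}=0$.

The steady state is preserved by applying one event chosen with probability
proportional to its rate. This gives (\ref{harm}).
\end{proof}

\begin{proposition}\label{pr:pl}
For $i_1,\ldots,i_m\in\{0,\ldots,L\}$, the product $S_{i_m}\cdots S_{i_1}$
depends only on the tableau $i_m\cdots i_1$.
\end{proposition}

\begin{proof}
Let $N$ be the number of letters $L$ in the word.
Append $x^c_L=0$ to each row of $x$ and apply
$\sigma_{i_m}\cdots\sigma_{i_1}$ to each row.
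The vector $S_{i_m}\cdots S_{i_1}|x\rangle$ is nonzero exactly when every
letter $L$ raises $x^1_L$, that is, when $x^1_L$ ends at $N$.
In that case it is obtained by deleting the last components and subtracting
$N$ from the remaining ones.
Both $N$ and $\sigma_{i_m}\cdots\sigma_{i_1}$ depend only on the tableau.
\end{proof}

\section{Matrix product formula}\label{sec:mp}

\subsection{The whole steady state}
Let $T$ be a tableau with $m_{i,j}$ letters $j$ in row $i$
$(0\le i\le j\le L)$. By Proposition \ref{pr:pl} it acts as the triangular product
\[
S(T)=\bigl(S_L^{m_{L,L}}\bigr)
\bigl(S_{L-1}^{m_{L-1,L-1}}S_L^{m_{L-1,L}}\bigr)\cdots
\bigl(S_0^{m_{0,0}}S_1^{m_{0,1}}\cdots S_L^{m_{0,L}}\bigr).
\]
For $0\le\rho<\gamma$ we define
\begin{equation}\label{G}
G(\rho)=\sum_\lambda\frac{f^\lambda}{R^{|\lambda|+1}}
\sum_{T\in B_L(\lambda)}(\mu_L,\ldots,\mu_1,\rho)^T\,S(T).
\end{equation}
By (P1) with $\nu=\emptyset$, this is a regrouping of the norm convergent
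Neumann series for
\begin{equation}\label{res}
G(\rho)=\Bigl(R-\sum_{i=0}^{L-1}\mu_{L-i}S_i-\rho S_L\Bigr)^{-1}.
\end{equation}
The boundary vector is the single-class distribution function
\[
\langle F_0|x\rangle=\sum_{q}\pi_\gamma(q),
\]
where the finite sum is over $q\in\Z^L_{\ge0}$ with
$q_1+\cdots+q_{L-i}\le x^n_i$ for $0\le i<L$.

\begin{theorem}\label{th:mp}
For $x\in\mathcal P$ put $d_c=\max_i(x^c_i-x^1_i)$ and $D=d_1+\cdots+d_n$. Then
\begin{equation}\label{mp}
F(x)=r_1^{d_1}\cdots r_n^{d_n}\sum_{(c_1,\ldots,c_D)}
\langle F_0|A_{c_D}G(\rho_D)\cdots A_{c_1}G(\rho_1)|x\rangle .
\end{equation}
The sum is over the sequences in which each class $c$ occurs $d_c$ times.
The number $\rho_s$ is the total arrival rate of the classes that do not occur
among $c_s,\ldots,c_D$.
\end{theorem}

\begin{proof}
For any $d\in\Z_{\ge0}^n$ with $d_1=0$, put $\rho(d)=\sum_{c:\,d_c=0}r_c$.
Let $H_d$ be the closed span of the $|x\rangle$ with $x^c_i-x^1_i\le d_c$ for
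all $c,i$. The maps $\sigma_i$ are monotone and commute with constant shifts,
so $H_d$ is invariant under $S_0,\ldots,S_L$.

If $d_c=0$, then $x^1=\cdots=x^c$ on $H_d$, and hence $A_c=S_L$ there.
If $d_c>0$, we claim that $A_cH_d\subseteq H_{d-{\bf e}_c}$.
Indeed, for $c'\ge c$ the rule (\ref{A}) gives
\[
\tilde x^{c'}_i-\tilde x^1_i=\max(x^{c'}_i-x^1_i-1,\;x^{c'}_i-x^c_i).
\]
This is at most $d_{c'}$, and it is at most $d_c-1$ for $c'=c$.
For $c'<c$, the entries $x^{c'}_i$ and $x^1_i$ are truncated at the same
level, so their difference does not grow.

Now let $d\neq0$ and $v\in H_d$. Evaluate (\ref{harm}) on
$G(\rho(d))v\in H_d$ and use (\ref{res}). The result is
\begin{equation}\label{rec}
\langle F|v=\sum_{c:\,d_c>0}r_c\,\langle F|A_cG(\rho(d))\,v .
\end{equation}
After $D$ iterations every vector lies in $H_0$.
There all rows are equal, so the event $Y\le x$ reduces to $Y^n\le x^n$.
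Thus $\langle F|=\langle F_0|$ on $H_0$ by (\ref{jac}).
\end{proof}

\begin{example}
For $n=2$ there is only one term:
$F(x)=r_2^D\langle F_0|(A_2G(r_1))^D|x\rangle$.
Take $L=1$, $\mu=\mu_1$ and $(x^1,x^2)=(0,1)$.
Then $G(r_1)|0,1\rangle=\mu^{-1}\sum_{m\ge0}u^{m+1}|m,m+1\rangle$, where $u$
is the smaller root of $r_1u^2-Ru+\mu=0$. Therefore
\[
F(0,1)=\frac{r_2}{\mu}\sum_{m\ge0}u^{m+1}
\Bigl(1-\Bigl(\frac\gamma\mu\Bigr)^{m+1}\Bigr)=\frac{1-\gamma/\mu}{u}.
\]
The balance equations of the single priority queue give the same value.
\end{example}

\subsection{Joint law of the class populations}
Let $N^c=Y^c_0$ be the number of customers of classes $1,\ldots,c$ in the
network. For the joint law of these numbers, the sums over tableaux can be
carried out. Introduce the matrix
\[
\widehat G(\rho)_{\lambda,\nu}
=\frac{f^{\lambda/\nu}\,(\rho/\gamma)^{\lambda_L-\nu_L}}{R^{|\lambda|-|\nu|+1}},
\]
indexed by partitions with $L+1$ parts.
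Let $0=d_1\le\cdots\le d_n$. When $d_c>0$, define $d^{(c)}$ by the rule
(\ref{A}): its $c'$th component is $d_{c'}-1$ for $c'\ge c$ and
$\min(d_{c'},d_c-1)$ for $c'<c$. Set
\[
Z_0=1,\qquad Z_d=\sum_{c:\,d_c>0}r_c\,Z_{d^{(c)}}\,\widehat G(\rho(d)).
\]
Thus $Z_d$ is a finite sum of products of $d_n$ matrices.

\begin{theorem}\label{th:pop}
For every integer $y\ge0$,
\[
\PP\bigl(N^c\le y+d_c\ \text{for all } c\bigr)
=\prod_{j=1}^L\frac{\mu_j-\gamma}{\mu_j^{y+1}}\;
\sum_\lambda s_\lambda(\gamma,\mu_1,\ldots,\mu_L)\,(Z_d)_{\lambda,(y^L)}.
\]
\end{theorem}

\begin{proof}
For $\lambda=(\lambda_0,\ldots,\lambda_L)$ write
$\bar\lambda=(\lambda_0,\ldots,\lambda_{L-1})$ and set
\[
|\lambda;d\rangle=\gamma^{\lambda_L}\sum_{T\in B_{L-1}(\bar\lambda)}
(\mu_L,\ldots,\mu_1)^T\,\bigl|(x_i(T)-\lambda_L+d_c)_{c,i}\bigr\rangle\in H_d .
\]
This is to be read as $0$ if $\lambda$ is not a partition.
From (P1), (\ref{oc}) and $x_{L-1}(T)=\lambda_{L-1}$ we obtain, for a
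partition $\lambda$,
\[
\sum_{i<L}\mu_{L-i}S_i|\lambda;d\rangle=\sum_{i<L}|\lambda+{\bf e}_i;d\rangle,
\qquad \gamma S_L|\lambda;d\rangle=|\lambda+{\bf e}_L;d\rangle .
\]
Hence $G(\rho)|\nu;d\rangle
=\sum_\lambda\widehat G(\rho)_{\lambda,\nu}|\lambda;d\rangle$.
Moreover $A_c|\lambda;d\rangle=|\lambda;d^{(c)}\rangle$ if $d_c>0$.
The required probability is
$(\mu_1\cdots\mu_L)^{-y}\langle F|(y^L);d\rangle$.
In view of (\ref{rec}), it remains to show that
\begin{equation}\label{bd}
\langle F_0|\lambda;0\rangle
=\prod_{j}(1-\gamma/\mu_j)\;s_\lambda(\gamma,\mu_1,\ldots,\mu_L).
\end{equation}
Encode the summation variable $q$ of $\langle F_0|$ by the tableau
$V\in B_{L-1}((M^{L-1}))$ with $g_i=q_{L-i}$ and $M=|q|$.
By Lemma \ref{le:V}, the constraint on $q$ says that row $L-1$ of $V\cdot T$
has length at least $M+\lambda_L$.
By (P2) and (\ref{rect}), the left side of (\ref{bd}) is therefore
\[
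\prod_j(1-\gamma/\mu_j)\sum_\nu\gamma^{|\lambda|-|\nu|}s_\nu(\mu_1,\ldots,\mu_L),
\]
summed over $\lambda_0\ge\nu_0\ge\cdots\ge\nu_{L-1}\ge\lambda_L$.
The branching rule for Schur polynomials gives (\ref{bd}).
\end{proof}

\begin{example}
For $n=2$ and $d\ge1$, with $m=|\lambda|-Ly$, the probability
$\PP(N^1\le y,\,N^2\le y+d)$ equals
\[
\prod_{j=1}^L\frac{\mu_j-\gamma}{\mu_j^{y+1}}
\sum_{\lambda\supseteq(y^L)}\binom{m+d-1}{m}
\frac{r_2^d\,f^{\lambda/(y^L)}}{R^{m+d}}
\Bigl(\frac{r_1}{\gamma}\Bigr)^{\lambda_L}s_\lambda(\gamma,\mu_1,\ldots,\mu_L).
\]
\end{example}

\section{Sojourn time}\label{sec:soj}

Fix a class $c$. Let $W$ be the time that a typical customer of this class
spends in the stationary network. From now on we write
\[
\alpha=\gamma_{c-1},\qquad\beta=\gamma_c,\qquad
a=(a_0,\ldots,a_L)=(\alpha,\mu_1,\ldots,\mu_L).
\]

\subsection{Reduction to a single class}
Consider the single-class tandem with arrival rate $\alpha$ and initial queue
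lengths $q$. Let $E_q(t)$ be its mean number of departures from station $L$
during $[0,t]$.

\begin{proposition}\label{pr:red}
The sojourn time $W$ has the density
\begin{equation}\label{red}
w(t)=\frac{1}{\alpha-\beta}\sum_q\pi_\beta(q)\,E_q''(t).
\end{equation}
\end{proposition}

\begin{proof}
In the stationary network, mark all customers of class less than $c$, together
with the customers of class $c$ who arrive before time $0$.
Marked customers have priority over unmarked ones.
For $t\ge0$ they therefore form a single-class tandem with arrival rate
$\alpha$ and initial law $\pi_\beta$. Their number $X(t)$ satisfies
\[
\EE X(t)=\EE X(0)+\alpha t-\sum_q\pi_\beta(q)E_q(t).
\]
On the other hand, the classes less than $c$ are stationary.
A customer of class $c$ who arrived at time $-u$ is present at time $t$ if
and only if its sojourn time exceeds $t+u$. Campbell's formula gives
\[
\EE X(t)=\mathrm{const}+(\beta-\alpha)\int_t^\infty\PP(W>u)\,du .
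\]
Now $E_q'(t)$ is $\mu_L$ times the probability that station $L$ is busy.
The generator is bounded, so each derivative of $E_q'$ is bounded uniformly in
$q$ and $t$. Differentiating the two expressions twice proves (\ref{red}).
\end{proof}

\subsection{Schur function formula}
Let $\mathcal K$ be the set of partitions $\kappa=(\kappa_0,\ldots,\kappa_L)$
with $\kappa_{L-1}=\kappa_L$.
For $\kappa\in\mathcal K$ and $M\ge0$, let $f_{\kappa,M}$ be the number of
standard tableaux of the skew shape
\[
\bigl(\kappa+(M^{L+1})+(1^{L-1})\bigr)\big/(M^L).
\]

\begin{theorem}\label{th:main}
The sojourn time density of class $c$ is
\begin{equation}\label{main}
w(t)=e^{-|a|t}\prod_{j=1}^L(\mu_j-\beta)
\sum_{M\ge0}\sum_{\kappa\in\mathcal K}f_{\kappa,M}\,\beta^M s_\kappa(a)\,
\frac{t^{|\kappa|+M+L-1}}{(|\kappa|+M+L-1)!}.
\end{equation}
\end{theorem}

\begin{proof}
We have $f_{\kappa,M}\le(L+1)^{|\kappa|+M+L-1}$ and
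$\sum_{|\kappa|=m}s_\kappa(a)\le|a|^m$.
So the series defines an entire function of $t$, $\beta$ and $a$.
Both (\ref{red}) and (\ref{main}) are continuous at $\alpha=0$, and we may
assume $\alpha>0$.

Start from a tableau $V\in B_L((M^L))$, and multiply it on the left by the
letter $i$ at rate $a_i$. Call the resulting process $T(t)$.
By (\ref{oc}) and (\ref{rect}), $x(T(t))$ is the single-class tandem with
initial queue lengths $q=(g_1,\ldots,g_L)$.
Hence $\EE_V\,x_L(T(t))=E_q(t)$.
For a function $\psi$ on partitions put
\begin{align*}
[\psi](t)&=e^{-|a|t}\sum_\lambda f^{\lambda/(M^L)}p_{|\lambda|-LM}\,\psi(\lambda),\\
(U\psi)(\lambda)&=\sum_{i=0}^L\psi(\lambda+{\bf e}_i)-|a|\,\psi(\lambda).
\end{align*}
Here $\psi$ and the Schur polynomials are taken to vanish on non-partitions.
For the functions used below the series are entire, and termwise
differentiation gives $[\psi]'=[U\psi]$.
Since $x_L(T)$ is the last part of the shape of $T$, (P1) yields
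\begin{equation}\label{int}
\sum_Va^V\,\EE_V\,x_L(T(t))=[\psi_0](t),\qquad
\psi_0(\lambda)=\lambda_L\,s_\lambda(a).
\end{equation}

The Pieri rule $|a|s_\lambda=\sum_is_{\lambda+{\bf e}_i}$ shows that
$(U\psi_0)(\lambda)=s_{\lambda+{\bf e}_L}$.
If $\lambda_{L-1}>\lambda_L$, the Pieri rule for $\lambda+{\bf e}_L$ gives
$(U^2\psi_0)(\lambda)=0$.
If $\lambda_{L-1}=\lambda_L$, only the term $i=L-1$ survives, and
\[
(U^2\psi_0)(\lambda)=s_{\lambda+{\bf e}_{L-1}+{\bf e}_L}(a).
\]
The partitions $\lambda\supseteq(M^L)$ that contribute are precisely
$\lambda=\kappa+(M^{L+1})+(1^{L-1})$ with $\kappa\in\mathcal K$.
For them the last expression equals $(a_0\cdots a_L)^{M+1}s_\kappa(a)$.

Differentiate (\ref{int}) twice and divide by $(a_0\cdots a_L)^M$.
Using (\ref{rect}) we get
\begin{gather*}
\sum_{|q|\le M}\alpha^{|q|-M}\prod_j\mu_j^{-q_j}\,E_q''(t)=a_0\cdots a_L\,C_M,\\
C_M=e^{-|a|t}\sum_{\kappa\in\mathcal K}f_{\kappa,M}\,s_\kappa(a)\,p_{|\kappa|+M+L-1}.
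\end{gather*}
We remove the variable $g_0=M-|q|$ by taking a difference, as in \cite{BR}.
The terms with $|q|=M$ add up to $a_0\cdots a_L(C_M-C_{M-1}/\alpha)$, where
$C_{-1}=0$. Multiplying by $\beta^M\prod_j(1-\beta/\mu_j)$ and summing over
$M$ gives
\[
\sum_q\pi_\beta(q)E_q''(t)
=(\alpha-\beta)\prod_j(\mu_j-\beta)\sum_{M\ge0}\beta^MC_M .
\]
Together with (\ref{red}) this is (\ref{main}).
\end{proof}

\begin{example}
For $L=2$, write $s_m=s_{(m)}(\alpha,\mu_1,\mu_2)$.
The double sum in (\ref{main}) begins with
\begin{multline*}
t+(s_1+2\beta)\frac{t^2}{2!}+(s_2+3\beta s_1+3\beta^2)\frac{t^3}{3!}\\
+(s_3+4\beta s_2+6\beta^2s_1+4\beta^3+3\alpha\mu_1\mu_2)\frac{t^4}{4!}+\cdots .
\end{multline*}
The term $3\alpha\mu_1\mu_2$ comes from $\kappa=(1,1,1)$.
It counts the three orders of events in which a customer of higher priority
overtakes ours and leaves first.
At $\alpha=0$ only one-row partitions remain. Then $w$ is the convolution of
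two exponential densities with rates $\mu_j-\beta$, in accordance with \cite{R}.
\end{example}

\begin{remark}
The terms of (\ref{main}) are nonnegative, so $W$ is an explicit mixture of
Erlang variables with rate $|a|$. Its Laplace transform and all its moments
follow by termwise integration. The symmetry in $\mu_1,\ldots,\mu_L$ agrees
with the interchangeability of exponential servers \cite{We,MP}.
\end{remark}

\subsection{Determinant form}
For $m\in\Z$ introduce
\begin{equation}\label{h}
h_m=\sum_{M\ge0}\beta^Mp_{m+M}
=\oint\frac{e^{tz}z^{-m}}{z-\beta}\,\frac{dz}{2\pi{\rm i}} .
\end{equation}
Contours in $z$ are circles $|z|=\mathrm{const}>\beta$ unless stated otherwise.
Define the row vectors
\[
{\bf h}(m)=(h_{m-L},\ldots,h_{m-1},h_m),\qquad
{\bf u}_k(\mu)=e^{-\mu t}\sum_{m\ge k+3}\mu^{m-1}{\bf h}(m).
\]
For $0\le i<j\le L$, let $\Delta_{ij}=\prod(a_l-a_{l'})$, the product being
over $l<l'$ outside $\{i,j\}$.
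Let $\mathcal D^{ij}_k$ be the determinant of size $L+1$ whose rows are the
${\bf u}_k(a_l)$ with $l\ne i,j$ in increasing order of $l$, followed by
${\bf h}(k+1)$ and ${\bf h}(k)$.

\begin{proposition}\label{pr:det}
For distinct complex $a_0,\ldots,a_L$, the series (\ref{main}) equals
\begin{equation}\label{det}
\prod_{l=1}^L(\mu_l-\beta)\sum_{0\le i<j\le L}\;\sum_{k\ge0}
\frac{(a_ia_j)^k\,e^{-(a_i+a_j)t}\,\mathcal D^{ij}_k}
{\Delta_{ij}\prod_{l\ne i,j}(a_l-a_i)(a_l-a_j)} .
\end{equation}
\end{proposition}

\begin{proof}
Parametrize $\mathcal K$ by $k=\kappa_L$ and $m_s=\kappa_s+L+1-s$
$(0\le s\le L-2)$, so that $m_0>\cdots>m_{L-2}\ge k+3$.
Insert (\ref{ait}) in (\ref{main}). Only the last column depends on $M$.
After summing over $M$, column operations based on
$h_{m-1}=p_{m-1}+\beta h_m$ give
\[
\sum_Mf_{\kappa,M}\,\beta^Mp_{|\kappa|+M+L-1}
=\det\bigl({\bf h}(m_0);\ldots;{\bf h}(m_{L-2});{\bf h}(k+1);{\bf h}(k)\bigr).
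\]
Laplace expansion of the bialternant formula gives
\[
s_\kappa(a)=\sum_{i<j}
\frac{(a_ia_j)^k\det\bigl(a_l^{m_s-1}\bigr)_{l\ne i,j;\;0\le s\le L-2}}
{\Delta_{ij}\prod_{l\ne i,j}(a_l-a_i)(a_l-a_j)} .
\]
The sum over $m_0,\ldots,m_{L-2}$ is then the Cauchy-Binet formula.
\end{proof}

\section{Tail asymptotics}\label{sec:tail}

For $c=1$ the sojourn time is a sum of independent exponential variables
\cite{R}. We therefore assume $\alpha>0$. For $\mu>\beta$ put
\begin{gather*}
\omega(z,\mu)=z+\frac{\alpha\mu}{z}-\alpha-\mu
=-(\mu-z)\Bigl(1-\frac\alpha z\Bigr),\\
z(\mu)=\max(\beta,\sqrt{\alpha\mu}),\qquad
\theta(\mu)=-\omega(z(\mu),\mu).
\end{gather*}
Thus $\theta(\mu)$ is the maximum of $(\mu-z)(1-\alpha/z)$ over $z\ge\beta$.
It is positive and strictly increasing in $\mu$.

\subsection{One station}
Let $\varphi(t;\mu)$ be the density (\ref{main}) for $L=1$ and $\mu_1=\mu$.
By (\ref{det}),
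\begin{equation}\label{phi}
\varphi(t;\mu)=(\mu-\beta)e^{-(\alpha+\mu)t}\sum_{k\ge0}(\alpha\mu)^kI_k,
\qquad I_k=h_k^2-h_{k+1}h_{k-1}.
\end{equation}
We also have $I_k=h_kp_k-h_{k+1}p_{k-1}$, which vanishes for $k<0$.
Inserting (\ref{h}) and integrating by parts, we find
\begin{equation}\label{phi2}
\begin{split}
\varphi(t;\mu)&=(\mu-\beta)\oint e^{t\omega}\,
\frac{1-\alpha\mu/z^2}{z-\beta}\,\frac{dz}{2\pi{\rm i}}
=\frac{\mu-\beta}{t}\,K[1],\\
K[g]&=\oint\frac{g(z)\,e^{t\omega}}{(z-\beta)^2}\,\frac{dz}{2\pi{\rm i}} .
\end{split}
\end{equation}
The three regimes in the next lemma are those of \cite{AW}.
We include a proof because we also need the derivatives.

\begin{lemma}\label{le:one}
Put $\zeta=\sqrt{\alpha\mu}$. As $t\to\infty$,
\begin{equation}\label{one}
\varphi(t;\mu)\sim(\mu-\beta)\,e^{-\theta(\mu)t}\times
\begin{cases}
1-\alpha\mu/\beta^2&(\beta>\zeta),\\[1mm]
(\pi\beta t)^{-1/2}&(\beta=\zeta),\\[1mm]
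\dfrac{\sqrt\zeta}{2\sqrt\pi\,(\zeta-\beta)^2}\;t^{-3/2}&(\beta<\zeta).
\end{cases}
\end{equation}
Moreover, for all $i,j\ge0$,
\begin{equation}\label{der}
\partial_\mu^i\partial_t^j\varphi(t;\mu)\sim
\Bigl(\Bigl(\frac{\alpha}{z(\mu)}-1\Bigr)t\Bigr)^i
\bigl(-\theta(\mu)\bigr)^j\varphi(t;\mu).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{phi2}), the left side of (\ref{der}) is
$(\mu-\beta)t^{i-1}K[(\alpha/z-1)^i\omega^j]$ plus finitely many terms
$t^{i'}K[g]$ with $i'\le i-2$ and Laurent polynomials $g$.
So it suffices to evaluate $K[1]$ and to show that
$K[g]=(g(z(\mu))+o(1))K[1]$. Write $\theta=\theta(\mu)$.
On the circle $z=\zeta e^{{\rm i}u}$ we have $\omega=2\zeta\cos u-\alpha-\mu$.

If $\beta<\zeta$, Laplace's method on this circle gives
\[
K[g]=e^{-\theta t}(4\pi\zeta t)^{-1/2}
\bigl(\zeta g(\zeta)(\zeta-\beta)^{-2}+o(1)\bigr).
\]
If $\beta>\zeta$, moving the contour to this circle picks up the residue
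$\bigl(t(1-\alpha\mu/\beta^2)g(\beta)+g'(\beta)\bigr)e^{-\theta t}$.
The remaining integral is exponentially smaller.

If $\beta=\zeta$, then (\ref{phi2}) and Laplace's method give
\[
K[1]=t\oint e^{t\omega}\,\frac{z+\beta}{z^2}\,\frac{dz}{2\pi{\rm i}}
\sim\Bigl(\frac{t}{\pi\beta}\Bigr)^{1/2}e^{-\theta t}.
\]
Write $g=g(\beta)+g'(\beta)(z-\beta)+(z-\beta)^2g_1$ with a Laurent polynomial
$g_1$. The last term contributes $O(e^{-\theta t})$.
The Laurent coefficients $[z^M]e^{t\omega}$ are positive, so
$K[z-\beta]=\sum_{M\ge0}\beta^M[z^M]e^{t\omega}$ lies between $0$ and
$e^{-\theta t}$. Hence $K[g]=g(\beta)K[1]+O(e^{-\theta t})$.
\end{proof}

\subsection{Reduction to one station}
Let $\mu_*=\min_j\mu_j$, and put
\[
z_*=z(\mu_*),\qquad\theta_*=\theta(\mu_*),\qquad
\eta_l=\frac{\mu_l}{\mu_l-\alpha}.
\]
Consider the function
\begin{equation}\label{w0}
w_0(t)=\sum_{j=1}^L\;\prod_{l\ne j}
\Bigl(1+\frac{\eta_l\,\partial_t}{\mu_j-\mu_l}\Bigr)\varphi(t;\mu_j),
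\end{equation}
where $l$ runs over $1,\ldots,L$.
Its product with the Vandermonde determinant of $\mu_1,\ldots,\mu_L$ is
antisymmetric and holomorphic as long as all $\mu_l\ne\alpha$.
Hence $w_0$ extends holomorphically to coinciding rates.

\begin{proposition}\label{pr:w0}
There is $\delta>0$ such that $w(t)=w_0(t)+O(e^{-(\theta_*+\delta)t})$.
\end{proposition}

\begin{proof}
Denote the given rates by $\mu^0_l$.
We let the $\mu_l$ range over the complex torus $|\mu_l-\mu_l^0|=l\epsilon^2$
with a small $\epsilon>0$. There $|\mu_l-\mu_{l'}|\ge\epsilon^2$ for $l\ne l'$,
so (\ref{det}) applies. The function $w-w_0$ is holomorphic, and its value at
$\mu^0$ is its mean over the torus. It is thus enough to bound it uniformly on
the torus.

Summing (\ref{h}) against $\mu^m$ over all $m\in\Z$ shows that, for $|\mu|>\beta$,
\begin{equation}\label{uv}
{\bf u}_k(\mu)=\frac{(\mu^L,\ldots,\mu,1)}{\mu-\beta}-{\bf v}_k(\mu),\qquad
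{\bf v}_k(\mu)=e^{-\mu t}\sum_{m\le k+2}\mu^{m-1}{\bf h}(m).
\end{equation}
Expand the terms of (\ref{det}) with $i=0$ by means of (\ref{uv}).

\smallskip\noindent{\em The part without any row ${\bf v}_k$.}
Write the last two rows as integrals (\ref{h}) in variables $z$ and $z'$.
The determinant becomes a Vandermonde determinant, and the $j$th term is
\begin{multline*}
(\mu_j-\beta)e^{-(\alpha+\mu_j)t}\sum_{k\ge0}(\alpha\mu_j)^k
\oint\!\!\oint\frac{(z-z')\,e^{t(z+z')}}{z^{k+1}z'^k(z-\beta)(z'-\beta)}\\
\times\prod_{l\ne 0,j}\frac{(\mu_l-z)(\mu_l-z')}{(\mu_l-\alpha)(\mu_l-\mu_j)}\,
\frac{dz\,dz'}{(2\pi{\rm i})^2}.
\end{multline*}
Without the product over $l$, the double integral is $I_k$ and the whole
expression is $\varphi(t;\mu_j)$.
A factor $zz'$ in the integrand lowers $k$ by one.
Since $I_k=0$ for $k<0$, it acts on the whole expression as $\alpha\mu_j$.
A factor $z+z'$ acts as $\partial_t+\alpha+\mu_j$.
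So $(\mu_l-z)(\mu_l-z')$ acts as
$(\mu_l-\alpha)(\mu_l-\mu_j)-\mu_l\partial_t$.
These terms therefore add up to $w_0$.

\smallskip\noindent{\em The remaining terms.}
Each of them is of one of two types, with distinct $j,l\ge1$.
Either it belongs to the pair $\{0,j\}$ and has a row ${\bf v}_k(\mu_l)$,
or it belongs to the pair $\{j,l\}$ and has the row ${\bf u}_k(\alpha)$.
In both cases we replace the last row by
${\bf h}(k)-\beta{\bf h}(k+1)=(p_{k-L},\ldots,p_k)$.

For all $m\in\Z$ we have $p_m\le y^{-m}e^{yt}$ if $y>0$, and
$h_m\le y^{-m}e^{yt}$ if $y\ge\beta$. Summing geometric series gives
\begin{align*}
\|{\bf v}_k(\mu)\|&\le C(|\mu|/y)^ke^{(y-\mathrm{Re}\,\mu)t}&&(\beta\le y<|\mu|),\\
\|{\bf u}_k(\alpha)\|&\le C(\alpha/y)^ke^{(y-\alpha)t}&&(y\ge\beta),\\
\|{\bf u}_k(\mu)\|+\|{\bf v}_k(\mu)\|&\le Ce^{(|\mu|-\mathrm{Re}\,\mu)t}&&(|\mu|>\beta),
\end{align*}
with $C$ independent of $k$ and $t$.
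For the first type, estimate ${\bf h}(k+1)$ with $y=y_1$ and
${\bf v}_k(\mu_l)$ with $y=y_2$.
For the second type, estimate ${\bf u}_k(\alpha)$ with $y=y_1$ and
${\bf h}(k+1)$ with $y=y_2$.
In both cases estimate the last row with $y=y_3$.
Every other row is constant or is covered by the third bound.
Each term is then at most
\[
C\sum_{k\ge0}\Bigl(\frac{\alpha|\mu_j\mu_l|}{y_1y_2y_3}\Bigr)^k
\exp\bigl((y_1+y_2+y_3-\alpha-\mu^0_j-\mu^0_l+O(\epsilon^2))\,t\bigr).
\]
Choose
\[
y_1=z(\mu_j^0),\qquad y_2=\mu_l^0e^{-\epsilon},\qquad
y_3=\frac{\alpha\mu_j^0}{y_1}\,e^{\epsilon+C_0\epsilon^2}.
\]
For a large constant $C_0$ independent of $\epsilon$, the sum over $k$
converges uniformly on the torus. The coefficient of $t$ in the exponent is
\[
-\theta(\mu_j^0)-\epsilon\Bigl(\mu_l^0-\frac{\alpha\mu_j^0}{y_1}\Bigr)+O(\epsilon^2).
\]
If $\mu^0_j>\mu_*$, then $\theta(\mu_j^0)>\theta_*$.
If $\mu^0_j=\mu_*$, then $\alpha\mu_j^0/y_1<\mu_*\le\mu^0_l$ because
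$y_1\ge\beta>\alpha$.
In either case the coefficient is less than $-\theta_*$ for small $\epsilon$.
\end{proof}

\subsection{Exact asymptotics}

\begin{theorem}\label{th:tail}
Suppose that exactly $b$ stations have the minimal rate $\mu_*$.
As $t\to\infty$,
\begin{equation}\label{tail}
\begin{split}
w(t)\sim{}&\frac{1}{(b-1)!}
\Bigl(\frac{\mu_*(z_*-\alpha)}{z_*(\mu_*-\alpha)}\,\theta_*t\Bigr)^{b-1}\\
&\times\prod_{l:\,\mu_l>\mu_*}
\Bigl(1+\frac{\theta_*\mu_l}{(\mu_l-\alpha)(\mu_l-\mu_*)}\Bigr)\,
\varphi(t;\mu_*),
\end{split}
\end{equation}
where $\varphi$ behaves as in (\ref{one}).
Moreover $\PP(W>t)\sim w(t)/\theta_*$.
\end{theorem}

\begin{proof}
Take a contour that encloses $\mu_1,\ldots,\mu_L$ but not $0$. Then
\[
\partial_tw_0=\oint\Bigl(1-\frac\alpha\mu\Bigr)
\prod_{l=1}^L\Bigl(1+\frac{\eta_l\,\partial_t}{\mu-\mu_l}\Bigr)
\varphi(t;\mu)\,\frac{d\mu}{2\pi{\rm i}} .
\]
For distinct rates this is the residue theorem applied to (\ref{w0}).
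The general case follows by continuity.

By Lemma \ref{le:one}, the residues at the points $\mu_l>\mu_*$ are
exponentially smaller than $\varphi(t;\mu_*)$.
The residue at $\mu_*$ is a linear combination of the derivatives
$\partial_\mu^i\partial_t^j\varphi(t;\mu_*)$ with $i\le b-1$.
Its part with $i=b-1$ is
\[
\frac{1}{(b-1)!}\Bigl(\frac{\mu_*}{\mu_*-\alpha}\Bigr)^{b-1}
\prod_{l:\,\mu_l>\mu_*}\Bigl(1+\frac{\eta_l\,\partial_t}{\mu_*-\mu_l}\Bigr)
\partial_t^{\,b}\partial_\mu^{\,b-1}\varphi(t;\mu_*).
\]
By (\ref{der}), this is asymptotic to $-\theta_*$ times the right side of
(\ref{tail}), and the parts with $i<b-1$ are smaller by a factor $O(1/t)$.

In particular $w_0$ has a limit as $t\to\infty$.
The limit is $0$, by Proposition \ref{pr:w0} and the integrability of $w$.
For any real $s$ we have
$\int_t^\infty u^se^{-\theta_*u}du\sim t^se^{-\theta_*t}/\theta_*$.
One integration gives (\ref{tail}) for $w_0$, and hence for $w$.
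A second integration gives the statement on $\PP(W>t)$.
\end{proof}

\begin{example}
Let all service rates equal $\mu$, and let $\beta<\sqrt{\alpha\mu}$.
Then $\PP(W>t)$ is asymptotic to a positive constant times
\[
t^{L-5/2}\,e^{-(\sqrt\mu-\sqrt\alpha)^2t}.
\]
The $L$-fold convolution of $\varphi(\,\cdot\,;\mu)$ has the same exponential
rate, but its prefactor is only $O(t^{-3/2})$.
Treating the stations as independent priority queues thus underestimates the
tail by a factor of order $t^{L-1}$.
\end{example}

\section{Discussion}\label{sec:dis}

\subsection{Summary}
We have determined the steady state and the end-to-end sojourn times of
priority queues in tandem with Poisson input, for any numbers of stations and
classes and all stable rates. Two facts make this possible.
First, the services together with one arrival stream generate an action of the
plactic monoid. Second, in the dual dynamics every other arrival reduces the
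difference between two rows of the array, so the matrix product (\ref{mp})
terminates. For the sojourn time, the same plactic action and two applications
of the Pieri rule give the series (\ref{main}).

\subsection{Remaining problems}
For a general array $x$, the formula (\ref{mp}) is a multiple series.
We have reduced it to Schur polynomials only for the class populations, and a
similar reduction for the queue at a single intermediate station would be of
interest. The joint law of the $L$ sojourn times at the individual stations is
also open. Finally, our arguments use that merged classes form a single-class
tandem. They do not cover class-dependent service rates or non-preemptive
priority.

\end{document}
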